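\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\mmse}[1]{\operatorname{MMSE}_N(#1)}

\title{Less ado about ``nothing'':\\ a short proof of the sharp phase transition\\ for noiseless discrete channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niles-Weed and Zadik proved that for noiseless discrete channels ``all'' implies ``nothing'': if a signal can be recovered almost perfectly just above the entropy threshold, then just below it no estimator beats the zero vector.
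We prove their theorem, under the same assumptions, in about a page.

The proof follows a single quantity, the fraction of the candidate signals that survive one more sample. The logarithms of these fractions telescope, their means control the mean squared error, and one application of Jensen's inequality relates the two. No null model, divergence, interpolation or convergence theorem for convex functions is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In many sparse estimation problems, accuracy does not improve gradually with the amount of data. The best estimator is useless up to a critical number of samples and nearly exact soon afterwards. This behavior is called the \emph{all-or-nothing} phenomenon \cite{GZ17,RXZ19}.

This note concerns \emph{noiseless discrete channels}, in which an unknown signal $\theta$ is observed through labels
\[
Y_i=g(X_i,\theta),\qquad i=1,\dots,n,
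\]
that lie in a finite set and are attached to known i.i.d.\ inputs $X_i$. Two examples to keep in mind are:
\begin{itemize}
\item Group testing: $\theta$ marks the infected members of a population, $X_i$ is a random pool, and $Y_i$ says whether the pool contains one of them.
\item The planted perceptron: $\theta$ is a sparse weight vector, $X_i$ is Gaussian, and $Y_i$ is the sign of $\inner{X_i,\theta}$.
\end{itemize}
A label carries at most $H(Y)$ nats, so recovery should take at least $n^*\approx H(\theta)/H(Y)$ samples. The main theorem of Niles-Weed and Zadik \cite{NZ21} says that if $n^*$ samples essentially suffice, then the transition at $n^*$ must be of all-or-nothing type.

\subsection{Contribution}

We give a short, self-contained proof of that theorem. Let $w_i$ be the fraction of the signals fitting the first $i$ samples that also fit the next one. The whole argument rests on the inequality
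\[
\E\log\frac1{w_i}\;\le\;H(Y)-\frac12\,(\E w_i-\E w_0),
\]
which holds because $t\log(1/t)+t^2/2$ is concave on $[0,1]$. We sum it over $i$. The left side telescopes and is then determined by ``all.'' The last term on the right is thereby forced to be small, which gives ``nothing.'' The complete proof is in Appendices~\ref{app:aux} and~\ref{app:main}. It uses only Jensen's and Markov's inequalities and basic properties of conditional expectation.

As a supplement, independent of that proof, we verify the ``all'' hypothesis for the two examples by one union bound. This recovers both applications in \cite{NZ21} and removes a restriction from each (Section~\ref{sec:apps}).

\subsection{Comparison with previous work}

\paragraph{All-or-Nothing}
The phenomenon was found in sparse regression \cite{GZ17,RXZ19}. It was then proved for sparse tensor PCA \cite{NZ20} and, in limited ranges of sparsity, for group testing \cite{TAS20} and the perceptron \cite{LBM20}. Work after \cite{NZ21} treats constant-column group testing \cite{CGH22}, planted subgraphs \cite{MNS23} and hidden weighted graphs \cite{HL26}. These papers study different models, and rely on second moment computations, the planting trick, or the Gaussian I-MMSE formula \cite{GSV05}. We know of no other proof of the general theorem of \cite{NZ21}.

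\paragraph{``All'' implies ``Nothing''}
The proof in \cite{NZ21} first shows that ``all'' makes the posterior entropy small. It then proceeds through four stages:
\begin{enumerate}
\item The posterior entropy is expressed through the Kullback--Leibler divergence from a null model.
\item This divergence is shown to be increasing and convex in the sample size, and is interpolated to a function of a real variable.
\item A theorem on derivatives of convergent convex functions shows that its increments vanish.
\item One increment is identified with the divergence from a second auxiliary law, and Pinsker's inequality turns this into a bound on prediction.
\end{enumerate}
Finally, the bound on prediction is converted into a bound on the error. We keep the first and last of these ideas, each in a few lines. The four stages in between are replaced by summing the inequality displayed above. The general principle, that an information budget which is exactly spent leaves no slack at earlier times, is that of the area theorem in coding theory \cite{MMU08,PSS05}, and it is also the principle behind \cite{NZ21}.

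\paragraph{Bayesian concept learning}
The ratios $w_i$ are the volume ratios of Haussler, Kearns and Schapire \cite{HKS94}. They observed that $\log(1/w_i)$ is the information gained from a label and that $1-w_i$ is the probability that a posterior sample mispredicts it, and they compared the two. The concavity we use is the familiar strong concavity of entropy, a Euclidean relative of Pinsker's inequality. Lemma~\ref{lem:cap} is a Fano-type bound for approximate recovery; compare \cite{DW13} and \cite[Proposition 4]{NZ21}. Our contribution is the observation that these elementary pieces already prove the theorem.

\section{Main Results}

\subsection{General framework: noiseless discrete channels}

The setting and the assumptions are those of \cite[Section 2.1]{NZ21}. Logarithms are natural, and limits are taken as $N\to\infty$ unless indicated otherwise.

\paragraph{The family of models}
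For each $N$, let $\Theta$ be a set of $M=M_N\to\infty$ unit vectors in $\RR^N$ with $\inner{u,v}\ge0$ for all $u,v\in\Theta$. The signal $\theta$ is uniform on $\Theta$. The inputs $X_1,X_2,\dots$ are i.i.d.\ and independent of $\theta$, and the labels are $Y_i=g(X_i,\theta)$. The law of the inputs and the channel $g$ may depend on $N$, but the labels lie in a finite set $\cY$ of fixed size. We write $(X,Y)$ for a generic sample, $(X^n,Y^n)$ for the first $n$ samples, and
\[
\mmse{n}=\E\big\|\theta-\E[\theta\mid X^n,Y^n]\big\|^2 .
\]
This quantity lies in $[0,1]$ and is nonincreasing in $n$.

\paragraph{The all-or-nothing phenomenon}
The phenomenon holds at $n_c=n_c(N)$ if $\mmse{\lfloor\beta n_c\rfloor}$ tends to $1$ for every fixed $\beta\in(0,1)$ and to $0$ for every fixed $\beta>1$.

\paragraph{Assumptions}
The first assumption says that the prior is spread out. The second says that closer signals produce the same label more often.

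\begin{assumption}\label{as:prior}
Let $\theta'$ be an independent copy of $\theta$, and put $\pi(\delta)=P(\inner{\theta,\theta'}\ge1-\delta)$. Then
\begin{gather}
\lim_{\delta\to0^+}\limsup_N\frac{\log\big(M\pi(\delta)\big)}{\log M}=0,\label{eq:caps}\\
\lim_N P(\inner{\theta,\theta'}\ge t)=0\quad\text{for every }t>0.\label{eq:orth}
\end{gather}
\end{assumption}

\begin{assumption}\label{as:R}
There is a strictly increasing function $R:[0,1]\to[0,1]$, continuous at $0$ and not depending on $N$, such that
\[
P\big(g(X,u)=g(X,v)\big)=R(\inner{u,v})\qquad\text{for all }u,v\in\Theta .
\]
\end{assumption}

Under Assumption~\ref{as:R}, distinct signals disagree with positive probability, so the Shannon entropy of a label satisfies $0<H(Y)\le\log|\cY|$ once $M\ge2$. The \emph{critical sample size} is
\[
n^*=\left\lfloor\frac{\log M}{H(Y)}\right\rfloor,
\]
and it tends to infinity.

\subsection{Main result: A short road from ``all'' to ``nothing''}

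\begin{definition}
For $i\ge0$, the set of \emph{survivors} and the \emph{survival fraction} are
\[
S_i=\{u\in\Theta:\ g(X_j,u)=Y_j\text{ for all }j\le i\},\qquad w_i=\frac{|S_{i+1}|}{|S_i|}.
\]
\end{definition}

We have $S_0=\Theta$ and $\theta\in S_i$, so $0<w_i\le1$. By Bayes' rule, the law of $\theta$ given $(X^i,Y^i)$ is uniform on $S_i$. The following inequality needs neither of the two assumptions.

\begin{proposition}\label{prop:key}
For every $i\ge0$,
\begin{equation}\label{eq:key}
\E\log\frac1{w_i}\;\le\;H(Y)-\frac12\,(\E w_i-\E w_0).
\end{equation}
\end{proposition}

From it we derive the main theorem of \cite{NZ21}.

\begin{theorem}[{``all'' implies ``nothing,'' \cite[Theorem 1]{NZ21}}]\label{thm:main}
Let Assumptions~\ref{as:prior} and~\ref{as:R} hold. Suppose that, for every fixed $\gamma>0$, we have $\mmse{n}\to0$ whenever $n\ge(1+\gamma)n^*$. Then, for every fixed $\ep\in(0,1)$ and every sequence $n\le(1-\ep)n^*$,
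\[
\lim_N\mmse{n}=1 .
\]
Consequently the all-or-nothing phenomenon holds at $n^*$.
\end{theorem}

Here is the idea. For ``all'' to hold, the $M$ candidates must be cut down to $M^{o(1)}$ within about $n^*$ samples, so $\log|S_i|$ must fall by $H(Y)$ per sample on average. Suppose that the survivors were already correlated with $\theta$ at time $(1-\ep)n^*$. From then on they would agree with new labels more often than a blind guess does, so $\E w_i$ would exceed $\E w_0$ by a constant. By \eqref{eq:key}, the elimination would run too slowly for $\ep n^*$ steps. Since it cannot run faster than $H(Y)$ per step at other times, it would not finish in time.

\subsection{The case of sparse symmetric channels: ``all'' always holds}

The rest of the main text is not needed for Theorem~\ref{thm:main}. We call a model \emph{sparse and symmetric} if
\begin{itemize}
\item $\Theta$ consists of all vectors in $\{0,k^{-1/2}\}^N$ with $k$ nonzero entries, where $1\le k=o(N)$;
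\item the input $X\in\RR^N$ has i.i.d.\ coordinates;
\item $g(X,u)$ is a symmetric function, the same for all $u$, of the $k$ coordinates of $X$ in the support of $u$.
\end{itemize}

\begin{proposition}\label{prop:all}
A sparse and symmetric model with $\liminf_N H(Y)>0$ satisfies Assumption~\ref{as:prior}. Moreover, for every fixed $\gamma>0$, it has $\mmse{n}\to0$ whenever $n\ge(1+\gamma)n^*$.
\end{proposition}

This is an achievability bound of a standard kind in support recovery \cite{Mal78,AS12,SC17}, and we claim no novelty for its method. Appendix~\ref{app:apps} contains a proof.

\section{Applications}\label{sec:apps}

Let $\Theta$ be the sparse prior above, with any $1\le k=o(N)$, and let $h$ denote binary entropy.

\subsection{Application 1: Bernoulli group testing}

\paragraph{The Model}
Fix $q\in(0,1)$. Each individual joins each pool independently with probability $1-q^{1/k}$. A test is positive when its pool meets the support of $\theta$, so it is negative with probability $q$.

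\begin{corollary}\label{cor:bgt}
For every fixed $q\in(0,1)$, this model has the all-or-nothing phenomenon at $\lfloor\log\binom Nk/h(q)\rfloor$ tests.
\end{corollary}

The case $q\le1/2$ is \cite[Theorem 2]{NZ21}, where the case $q>1/2$ is left open.

\subsection{Application 2: Sparse Gaussian perceptrons}

\paragraph{The Model}
Fix a Borel set $A\subseteq\RR$ of standard Gaussian measure $p\in(0,1)$. Let $X\sim N(0,I_N)$ and $Y=1(\inner{X,\theta}\in A)$.

\begin{corollary}\label{cor:gauss}
For every such $A$, this model has the all-or-nothing phenomenon at $\lfloor\log\binom Nk/h(p)\rfloor$ samples.
\end{corollary}

The case $p=1/2$ is \cite[Theorem 3]{NZ21}. It is proved there with Borell's noise stability theorem, which we do not need.

\newpage
\appendix

\section{Auxiliary results}\label{app:aux}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $y\in\cY$, let $p_y$ be the fraction of $u\in S_i$ with $g(X_{i+1},u)=y$. Then $w_i=p_{Y_{i+1}}$. Also $p_y=P(Y_{i+1}=y\mid X^{i+1},Y^i)$, because $\theta$ is uniform on $S_i$ given $(X^{i+1},Y^i)$. Hence
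\[
\E\Big[\log\frac1{w_i}+\frac{w_i}2\Big]=\sum_y\E\,\phi(p_y),\qquad\text{where }\phi(t)=t\log\frac1t+\frac{t^2}2,\quad\phi(0)=0 .
\]
Since $\phi''(t)=1-1/t\le0$, the function $\phi$ is concave on $[0,1]$. By Jensen's inequality conditionally on $X_{i+1}$, the sum is at most $\sum_y\E\,\phi\big(P(Y=y\mid X)\big)$. This is exactly its value at $i=0$, namely $H(Y\mid X)+\frac12\E w_0$. Finally, $H(Y\mid X)\le H(Y)$.
\end{proof}

Next we record two identities. Let $\hat\theta_i=\E[\theta\mid X^i,Y^i]$, which is the average of $S_i$. Then
\begin{equation}\label{eq:ids}
1-\mmse{i}=\E\inner{\theta,\hat\theta_i}=\E\,\frac1{|S_i|}\sum_{u\in S_i}\inner{\theta,u},
\qquad
\E w_i=\E\,\frac1{|S_i|}\sum_{u\in S_i}R(\inner{\theta,u}).
\end{equation}
The first holds because $\|\theta\|=1$ and $\E\|\hat\theta_i\|^2=\E\inner{\theta,\hat\theta_i}$. The second holds because, given $(\theta,X^i)$, each $u\in S_i$ survives the next sample with probability $R(\inner{\theta,u})$ by Assumption~\ref{as:R}.

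\begin{lemma}\label{lem:cap}
If \eqref{eq:caps} holds and $\mmse{m}\to0$, then $\E\log|S_m|=o(\log M)$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Let $b\ge1$ be the number of $u\in\Theta$ with $\inner{\theta,u}\ge1-\delta$, so that $\E b=M\pi(\delta)$. If $|S_m|>2b$, then more than half of the survivors have $\inner{\theta,u}<1-\delta$, and so $1-\inner{\theta,\hat\theta_m}\ge\delta/2$. The variable $1-\inner{\theta,\hat\theta_m}$ is nonnegative with mean $\mmse{m}$, so by Markov's inequality this event has probability $o(1)$. Using $|S_m|\le M$ on the event, and then Jensen's inequality,
\[
\E\log|S_m|\le\E\log(2b)+o(\log M)\le\log\big(2M\pi(\delta)\big)+o(\log M).
\]
Divide by $\log M$, let $N\to\infty$ and then $\delta\to0$, and apply \eqref{eq:caps}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Summing over the samples}\label{app:main}

\begin{proof}
Fix $\gamma,\eta\in(0,1)$. Put $m=\lceil(1+\gamma)n^*\rceil$ and $c=R(\eta)-R(0)>0$. We bound the average of $\E w_i$ over $0\le i<m$ from both sides.

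\emph{Upper bound.} Since $w_0w_1\cdots w_{m-1}=|S_m|/M$, summing \eqref{eq:key} gives
\[
\frac1m\sum_{i<m}\E w_i\;\le\;\E w_0+2\Big(H(Y)-\frac{\log M}m\Big)+\frac{2\,\E\log|S_m|}m .
\]
For every $t\in(0,1)$ we have $\E w_0=\E R(\inner{\theta,\theta'})\le R(t)+o(1)$ by \eqref{eq:orth}. Thus $\E w_0\le R(0)+o(1)$, by continuity of $R$ at $0$. Next, $H(Y)\le\log|\cY|$ and $(\log M)/m=H(Y)/(1+\gamma)+o(1)$. So the middle term is at most $2\gamma\log|\cY|+o(1)$, and $\log M=O(m)$. The last term is then $o(1)$, by the ``all'' hypothesis and Lemma~\ref{lem:cap}. Altogether,
\begin{equation}\label{eq:upper}
\frac1m\sum_{i<m}\E w_i\;\le\;R(0)+2\gamma\log|\cY|+o(1).
\end{equation}

\emph{Lower bound.} For all $\rho\in[0,1]$ we have $R(\rho)\ge R(0)+c(\rho-\eta)$. Indeed, the right side is at most $R(0)$ when $\rho\le\eta$, and at most $R(\eta)$ when $\rho>\eta$. By \eqref{eq:ids},
\[
\E w_i\ge R(0)+c\big(1-\mmse{i}-\eta\big).
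\]
Now let $n\le(1-\ep)n^*$. Each $1-\mmse{i}$ is nonnegative, and it is at least $1-\mmse{n}$ for the $m-n\ge\ep m$ indices with $n\le i<m$. Therefore
\begin{equation}\label{eq:lower}
\frac1m\sum_{i<m}\E w_i\;\ge\;R(0)+c\Big(\ep\big(1-\mmse{n}\big)-\eta\Big).
\end{equation}

Comparing \eqref{eq:upper} with \eqref{eq:lower},
\[
\ep\,\limsup_N\big(1-\mmse{n}\big)\;\le\;\eta+\frac{2\gamma\log|\cY|}{R(\eta)-R(0)} .
\]
Letting $\gamma\to0$ and then $\eta\to0$ shows that $\mmse{n}\to1$. This is the case $\beta<1$ of the all-or-nothing phenomenon. The case $\beta>1$ is the hypothesis, since $n^*\to\infty$.
\end{proof}

\section{Applications: the Proofs}\label{app:apps}

\subsection{Proof of Proposition~\ref{prop:all}}

\begin{proof}
By symmetry we may fix $\theta$, with support $K$. For $T\subseteq K$ with $|K\setminus T|=\ell$, let $\Theta_T$ be the set of signals whose support meets $K$ exactly in $T$. They have overlap $1-\ell/k$ with $\theta$. Since $M\ge(N/k)^k$, we have $k=o(\log M)$ and
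\[
|\Theta_T|\le\binom N\ell\le\Big(\frac Nk\Big)^{\ell}\frac{k^\ell}{\ell!}\le e^kM^{\ell/k}.
\]
There are $2^k$ sets $T$, so $1\le M\pi(\delta)\le(2e)^kM^\delta$, which gives \eqref{eq:caps}. Markov's inequality and $\E\inner{\theta,\theta'}=k/N$ give \eqref{eq:orth}.

Write $X_T$ for the coordinates of $X$ in $T$. We claim that
\begin{equation}\label{eq:share}
H(Y\mid X_T)\ge\frac\ell k\,H(Y).
\end{equation}
List the coordinates in $K$ as $\xi_1,\dots,\xi_k$, with those in $T$ first. By their independence,
\[
a_j:=H(Y\mid\xi_1,\dots,\xi_{j-1})-H(Y\mid\xi_1,\dots,\xi_j)=I(\xi_j\,;\,Y,\xi_1,\dots,\xi_{j-1}).
\]
By symmetry, $a_j=I(\xi_{j+1}\,;\,Y,\xi_1,\dots,\xi_{j-1})\le a_{j+1}$. The $a_j$ sum to $H(Y)$, and the last $\ell$ of them sum to $H(Y\mid X_T)$. This proves \eqref{eq:share}.

Now fix $\delta\in(0,1)$, let $m=\lceil(1+\gamma)n^*\rceil$, and take $T$ with $\ell\ge\delta k$. Let $v_i$ be the conditional probability of the observed label $Y_i$ given the coordinates of $X_i$ in $T$. Given the coordinates in $K$ of all the inputs, each $u\in\Theta_T$ lies in $S_m$ with probability $v_1\cdots v_m$. The $v_i$ are i.i.d., with $\E\log(1/v_1)=H(Y\mid X_T)$, and $\E\log^2v_1\le|\cY|$ because $t\log^2t\le1$ on $[0,1]$. For $\lambda\in(0,1]$, the bound $e^{-x}\le1-x+x^2$ for $x\ge0$ and \eqref{eq:share} give
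\[
\E v_1^\lambda\le\exp\Big(-\lambda\frac\ell kH(Y)+\lambda^2|\cY|\Big).
\]
We take a conditional union bound and use $\min\{1,x\}\le x^\lambda$, as in \cite{Gal65}:
\[
P(S_m\cap\Theta_T\ne\emptyset)\le|\Theta_T|^\lambda\,(\E v_1^\lambda)^m
\le\exp\Big(\lambda\Big[k-\frac\ell k\big(mH(Y)-\log M\big)+\lambda m|\cY|\Big]\Big).
\]
Here $mH(Y)-\log M=(\gamma+o(1))\log M$, and $m=O(\log M)$ because $H(Y)$ is bounded below. For a small enough constant $\lambda$, the bound is therefore at most $M^{-\lambda\gamma\delta/2+o(1)}$, uniformly in $T$. There are at most $2^k=M^{o(1)}$ such sets $T$. So with probability $1-o(1)$, every survivor has overlap above $1-\delta$ with $\theta$. The first identity in \eqref{eq:ids} gives $\mmse{m}\le\delta+o(1)$. As $\delta$ is arbitrary and the error is nonincreasing in the sample size, the proof is complete.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:bgt} and~\ref{cor:gauss}}

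\begin{proof}
Both models are sparse and symmetric, with $H(Y)=h(q)$ and $H(Y)=h(p)$ respectively. By Proposition~\ref{prop:all} and Theorem~\ref{thm:main}, it remains only to check Assumption~\ref{as:R}, which we do as in \cite{NZ21}.

In group testing, two supports with overlap $\rho$ cover $(2-\rho)k$ individuals, so both give a negative test with probability $q^{2-\rho}$. Hence $R(\rho)=1-2q+2q^{2-\rho}$, which is continuous and strictly increasing.

In the Gaussian model, $R(\rho)=1-2p+2P(Z\in A,\,Z_\rho\in A)$, where $Z$ and $Z_\rho$ are standard Gaussians with correlation $\rho$. A square-integrable function $F$ with coefficients $\hat F_j$ in the orthonormal Hermite basis satisfies $\E F(Z)F(Z_\rho)=\sum_{j\ge0}\hat F_j^2\rho^j$ \cite[Chapter 11]{OD14}. For $F=1_A$ we have $\sum_{j\ge1}\hat F_j^2=p(1-p)>0$, so $R$ is again continuous and strictly increasing on $[0,1]$.
\end{proof}

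\end{document}
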